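# On the Balancedness of Finite-copying Tree-to-word Transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transducer that writes opening and closing brackets is *balanced* if all of its outputs are properly nested. Löbel, Luttenberger and Seidl decided this property in polynomial time for transducers making two linear passes over an input tree, and asked whether it is decidable for all MSO definable tree-to-word transductions. We show that it is, for any number of pairs of brackets. For a $k$-copying transducer of size $n$, our algorithm is deterministic and takes time $(kn)^{O(k)}$. An exponent linear in $k$ is unconditionally necessary, and the problem is EXPTIME-complete when $k$ is given in unary. Decidability extends to all top-down transducers of linear size increase. It fails for quadratic size increase, even with a single pair of brackets.

## 1 Introduction

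Programs that generate XML or source code assemble their output from fragments, and one fragment may open brackets that another one closes. One would like to verify statically that every possible output is *balanced*, that is, belongs to the Dyck language. For context-free languages this was shown decidable by Knuth [9] for one pair of brackets and by Berstel and Boasson [3] for several pairs. Minamide and Tozawa [14, 22] gave polynomial-time algorithms for both cases. Maneth and Seidl [13] extended the one-pair case to tree-to-word transductions definable in monadic second-order logic (MSO). For several pairs, Löbel, Luttenberger and Seidl [12] obtained a polynomial-time algorithm for transducers that concatenate the outputs of two linear passes over the input. They left open the case of three or more copies, the case of general MSO definable transductions, and the one-pair case for unrestricted top-down transducers. Dyck inclusion has since been settled for context-bounded multi-pushdown systems and for asynchronous programs [1, 2]. For tree-to-word transducers, as far as we know, two copies have remained the limit.

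We answer all three questions.

- Balancedness of $k$-copying transducers of size $n$ is decidable in deterministic time $(kn)^{O(k)}$, hence in polynomial time for every fixed $k$ (Theorem 5). It is therefore decidable for all MSO definable transductions and all top-down transducers of linear size increase.
- The exponent cannot be improved to $o(k)$, and the problem is EXPTIME-complete for $k$ in unary (Theorem 17).
- Balancedness is undecidable for top-down transducers of quadratic size increase with one pair of brackets (Theorem 18).

Like [12], we work with *well-formed* words, the prefixes of balanced words. Our method, however, is algebraic. We encode the stack of open brackets as a polynomial in $z$, so that the first mismatch creates a pole at $z=0$. We then compute a small set of compressed words such that a pole occurs for one of them if it occurs at all.

Several ingredients come from earlier work. Affine encodings of words were used for transducer equivalence by Seidl, Maneth and Kemper [18]. Whether a weighted automaton takes its values in a subring is the subject of the classical Fatou property. The first half of the proof of Lemma 11 adapts the chain argument that Buna-Marginean, Cheval, Shirmohammadi and Worrell [4] use for word automata. Checking a grammar on compressed test words goes back to Plandowski [16], and the counting step in Lemma 14 is Natarajan's [15]. Our complexity lower bounds rest on those for intersections of tree automata, due to Seidl [17] and to Swernofsky and Wehar [20]. Dyck inclusion is known to be undecidable for indexed languages [10, 21]. As in those papers, we use the bracket depth to compare two counting functions; the additional point is the quadratic bound.

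Section 2 fixes notation. Section 3 reduces the transducer problem to multiple context-free grammars, and Section 4 decides well-formedness for these. Section 5 contains the lower bounds. The longer proofs are given in full in the appendix.

## 2 Preliminaries

In running times, the parameters $k,m,n$ are taken to be at least $2$.

**Brackets.** Let $\mathsf A$ be a finite alphabet of opening brackets, $\overline{\mathsf A}=\{\bar a\mid a\in\mathsf A\}$ the closing brackets, and $\mathsf B=\mathsf A\cup\overline{\mathsf A}$. The word $\overline w$ is obtained by reversing $w$ and exchanging each $a$ with $\bar a$. Put $\Delta(w)=|w|_{\mathsf A}-|w|_{\overline{\mathsf A}}$.

Deleting factors $a\bar a$ with $a\in\mathsf A$ as long as possible turns $w$ into a unique word $\rho(w)$. We call $w$ *balanced* if $\rho(w)=\varepsilon$, and *well-formed* if $\rho(w)\in\mathsf A^*$. A language has one of these properties if all its words do. Prefixes of well-formed words are well-formed.

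A *straight-line program* (SLP) is an acyclic context-free grammar with one rule per nonterminal. A word $w$ is well-formed iff $w\overline w$ is balanced, and balancedness of context-free languages is decidable in polynomial time [22]. Hence:

**Fact 1.** *Well-formedness of a word given by an SLP is decidable in polynomial time.*

**Multiple context-free grammars.** A *pattern* with $m$ arguments of dimensions $d_1,\dots,d_m\ge0$ is a tuple $\pi=(\alpha_1,\dots,\alpha_d)$ of words over $\mathsf B$ and variables $y_{j,l}$, where $1\le j\le m$ and $1\le l\le d_j$. Each variable may occur at most once in $\alpha_1\cdots\alpha_d$. For tuples of words $\mathbf w^1,\dots,\mathbf w^m$, the tuple $\pi(\mathbf w^1,\dots,\mathbf w^m)$ arises by substituting the $l$-th component of $\mathbf w^j$ for $y_{j,l}$. The pattern is *ordered* if, for each $j$, all of $y_{j,1},\dots,y_{j,d_j}$ occur in $\alpha_1\cdots\alpha_d$, in this order.

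A *multiple context-free grammar* [19], or just *grammar*, has nonterminals $X$ with dimensions $d(X)\ge 0$, an axiom $S$ of dimension $1$, and rules $X\to\pi[Y_1,\dots,Y_m]$ with patterns of matching dimensions. The sets $L_X$ are the least sets of tuples satisfying $\pi(L_{Y_1},\dots,L_{Y_m})\subseteq L_X$ for all rules, and $L(G)=L_S$. Derivation trees are labelled by rules, and a leaf has height $1$.

The *dimension* of $G$ is the largest $d(X)$. Its *rank* is the largest number of arguments of a rule. Its size $|G|$ is the length of its description, with dimensions in unary. The grammar is *ordered* if all its patterns are, and *acyclic* if no nonterminal depends on itself. The following normal form is standard (cf. [11, 19]); Appendix A.1 verifies the bounds.

**Lemma 2.** *Given a grammar $G$ of dimension at most $k$ and rank at most $m$, one can compute in time $k^{O(k)}|G|^{O(1)}$ an ordered grammar, with the same bounds on dimension and rank, that generates the prefixes of the words of $L(G)$.*

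**Tree-to-word transducers.** A (deterministic top-down) *transducer* $M$ has a ranked input alphabet, a finite set of states, and an axiom, which is a word over $\mathsf B$ and calls $q(x_1)$. For each state $q$ and input symbol $f$ there is at most one rule
$$q(f(x_1,\dots,x_m))\to u_0\,q_1(x_{j_1})\,u_1\cdots q_l(x_{j_l})\,u_l\qquad(u_i\in\mathsf B^*).$$
The indices $j_i$ may repeat and may come in any order. The output $M(t)$ is obtained from the axiom by substituting $t$ for $x_1$ and applying rules. It is undefined if a required rule is missing. The domain may be restricted further by a nondeterministic tree automaton, which counts towards the size of $M$. We call $M$ balanced, or well-formed, if its set of outputs is.

The *state sequence* at the root of $t$ lists the states called in the axiom from left to right. Suppose a node labelled $f$ has the sequence $q_1\cdots q_l$. Then the sequence of its $j$-th child lists the states called on $x_j$ in the concatenated right-hand sides for $(q_1,f),\dots,(q_l,f)$. The transducer is *$k$-copying* [7] if, on its domain, all state sequences have length at most $k$.

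A *$k$-TW* has at most $k$ calls in its axiom and uses each $x_j$ at most once per rule, so it is $k$-copying. The transducers of [12] are the $2$-TWs.

**Rational functions.** Let $K=\mathbb Q(z)$, and let $R\subseteq K$ be the ring of rational functions without a pole at $0$. For $f\in K$, let $\operatorname{ord}f\in\mathbb Z\cup\{\infty\}$ be its order of vanishing at $0$. Thus $f\in R$ iff $\operatorname{ord}f\ge0$. The ring $R$ is a discrete valuation ring with $R/zR=\mathbb Q$. We use three textbook facts about a finitely generated $R$-module $\Lambda\subseteq K^d$.

- **(R1)** $\dim_{\mathbb Q}\Lambda/z\Lambda\le d$.
- **(R2)** If $\Lambda=\Lambda'+z\Lambda$ for a submodule $\Lambda'$, then $\Lambda=\Lambda'$ (Nakayama's lemma).
- **(R3)** If $\Lambda$ is generated by the columns of a nonsingular matrix $U\in R^{d\times d}$, then $\dim_{\mathbb Q}R^d/\Lambda=\operatorname{ord}\det U$.

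## 3 Balancedness of $k$-copying transducers

Finite-copying transducers have multiple context-free output languages [23]. We need the following quantitative form.

**Proposition 3.** *Given a $k$-copying transducer of size $n$, one can compute in time $n^{O(k)}$ a grammar of dimension at most $k$ and rank at most $n$ for its output language.*

*Proof.* Besides the axiom, the nonterminals are the pairs $(p,q_1\cdots q_l)$ with $0\le l\le k$, where $p$ is a state of the domain automaton. Such a pair has dimension $l$.

Consider a transition $(p,f,p_1,\dots,p_m)$ of the automaton such that all $q_i$ have a rule for $f$. Let $\sigma_1,\dots,\sigma_m$ be the resulting state sequences of the children. If they all have length at most $k$, add the rule
$$(p,q_1\cdots q_l)\to\pi[(p_1,\sigma_1),\dots,(p_m,\sigma_m)].$$
Here $\pi$ is the tuple of the $l$ right-hand sides, with the $i$-th call on $x_j$ replaced by $y_{j,i}$. Translate the axiom in the same way, once for each initial state of the automaton.

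Derivation trees then correspond to trees in the domain together with an accepting run. By induction, the tuple derived at a node consists of the outputs of its state sequence on the subtree at that node. ∎

**Example 4.** Take unary input symbols $a,b$ and a leaf symbol $\bot$. For $c\in\{a,b\}$, let
$$p(c(x_1))\to c\,p(x_1),\qquad q(c(x_1))\to q(x_1)\,\bar c,\qquad p(\bot)\to\varepsilon,\qquad q(\bot)\to\varepsilon .$$
With the axiom $p(x_1)p(x_1)q(x_1)q(x_1)$, this is a balanced $4$-TW with outputs $ww\overline w\,\overline w$. Omitting the argument index of the variables, its grammar is
$$S\to(y_1y_2y_3y_4)[X],\qquad X\to(cy_1,\,cy_2,\,y_3\bar c,\,y_4\bar c)[X],\qquad X\to(\varepsilon,\varepsilon,\varepsilon,\varepsilon).$$

Theorem 16 in the next section decides well-formedness and balancedness for a grammar of dimension $k$ and rank $m$ in time $(km)^{O(k)}|G|^{O(1)}$. Together with Proposition 3, it gives the main theorem.

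**Theorem 5.** *Balancedness and well-formedness of a $k$-copying tree-to-word transducer of size $n$ are decidable in deterministic time $(kn)^{O(k)}$. In particular, both are decidable in polynomial time for every fixed $k$.*

Neither the number of pairs of brackets nor the ranks of the input symbols need to be fixed.

**Corollary 6.** *Balancedness and well-formedness are decidable for MSO definable tree-to-word transductions, and for transducers $M$ of linear size increase, that is, with $|M(t)|=O(|t|)$.*

*Proof.* By Engelfriet and Maneth [5], an MSO definable tree-to-word transduction is effectively computed by a finite-copying transducer with regular look-ahead. Writing the look-ahead states into the input symbols and checking them with the domain automaton preserves the output language. So Theorem 5 applies.

By [6], macro tree transducers of linear size increase are effectively MSO definable. Top-down tree-to-word transducers are macro tree transducers with monadic output, and look-ahead makes them total with output $\varepsilon$ outside their domain. ∎

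## 4 Deciding whether a multiple context-free language is well-formed

The proof has three parts. We first express well-formedness of a prefix-closed language as the absence of poles (Lemma 7). We then show that it suffices to look for poles in a finite sublanguage with a small acyclic grammar (Lemmas 11 and 12). Finally, we compute a test set for an acyclic grammar (Lemmas 13 to 15), whose words can be checked by Fact 1.

### Mismatches as poles

Assign distinct positive integers $c(a)$ to the opening brackets, and define $\varphi:\mathsf B^*\to\mathbb Z[z,z^{-1}]$ by
$$\varphi(\varepsilon)=0,\qquad \varphi(wa)=z\,\varphi(w)+c(a),\qquad \varphi(w\bar a)=\frac{\varphi(w)-c(a)}{z}.$$
Induction on $|w|$ gives
$$\varphi(uw)=z^{\Delta(w)}\varphi(u)+\varphi(w).\tag{1}$$
Call $w$ *integral* if $\varphi(w)\in R$.

**Lemma 7.** *A word is well-formed iff all of its prefixes are integral.*

*Proof.* Since $\varphi(a\bar a)=0$ and $\Delta(a\bar a)=0$, equation (1) gives $\varphi(u)=\varphi(\rho(u))$. If $\rho(u)=a_1\cdots a_h\in\mathsf A^*$, then $\varphi(u)=\sum_i c(a_i)z^{h-i}\in R$. This proves one direction.

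If a word is not well-formed, its shortest prefix that is not well-formed is some $u\bar b$, where $\rho(u)\in\mathsf A^*$ does not end in $b$. The constant coefficient of $\varphi(u)$ then differs from $c(b)$, so $\varphi(u\bar b)\notin R$. ∎

**Example 8.** Let $c(a)=1$ and $c(b)=2$. The word $a\bar b\,b\bar a$ is trivial in the free group, and no prefix has negative $\Delta$. It is also integral, with $\varphi$-value $0$. The mismatch is detected by the prefix $a\bar b$, for which $\varphi(a\bar b)=-1/z$.

For a tuple $\mathbf w=(w_1,\dots,w_d)$, define
$$\mu_l(\mathbf w)=z^{\Delta(w_{l+1}\cdots w_d)}\quad(0\le l\le d),\qquad \nu_l(\mathbf w)=\varphi(w_l)\,\mu_l(\mathbf w)\quad(1\le l\le d).$$
Put $v(\mathbf w)=(\mu(\mathbf w),\nu(\mathbf w))\in K^{2d+1}$. For a single word, $\nu_1=\varphi$.

Let $\pi=(\alpha_1,\dots,\alpha_d)$ be an ordered pattern, and write $\alpha_1\cdots\alpha_d=\gamma_1\cdots\gamma_n$ as a sequence of brackets and variables. For $0\le i\le n$, let $l_j(i)$ be the number of variables of argument $j$ among $\gamma_1,\dots,\gamma_i$, and put
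$$F_i=\prod_{j=1}^m\mu_{l_j(i)}(\mathbf w^j).$$
If $\gamma_i$ is a variable of argument $j$, let $F'_i$ be the same product with its $j$-th factor replaced by $\nu_{l_j(i)}(\mathbf w^j)$. Otherwise let $F_i'=F_i$.

**Lemma 9.** *Each entry of $\mu(\pi(\mathbf w^1,\dots,\mathbf w^m))$ is a multiple of some $F_i$, and each entry of $\nu(\pi(\mathbf w^1,\dots,\mathbf w^m))$ is a linear combination of the $F_i'$. The coefficients lie in $K$ and depend only on $\pi$. In particular, $\mu(\pi(\cdots))$ is multilinear in the $\mu(\mathbf w^j)$, and $v(\pi(\cdots))$ is multilinear in the $v(\mathbf w^j)$.*

*Proof.* As $\pi$ is ordered, the suffix $\gamma_{i+1}\cdots\gamma_n$ contains exactly the variables $y_{j,l}$ with $l>l_j(i)$. After substitution, therefore, $z^{\Delta(\gamma_{i+1}\cdots\gamma_n)}=z^{e_i}F_i$, where $e_i$ accounts for the brackets of the pattern. This proves the claim for $\mu$.

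By (1), each entry of $\nu$ is a sum of terms $\varphi(\gamma_i)z^{e_i}F_i$. Each such term is a constant multiple of $F'_i$. ∎

The entries of $\nu$ may have exponentially many terms, and the algorithm never computes them. It can avoid them because each product in Lemma 9 has at most one factor from $\nu$. For $\mathbf u=(u_0,\dots,u_d)$, write $\mathbf u[\mathbf w]=u_0w_1u_1\cdots w_du_d$.

**Lemma 10.** *If $\mu(\mathbf w)=\sum_{\mathbf a}\lambda_{\mathbf a}\mu(\mathbf a)$ and $\mu(\mathbf u)=\sum_{\mathbf b}\lambda'_{\mathbf b}\mu(\mathbf b)$, then*
$$\varphi(\mathbf u[\mathbf w])=\sum_{\mathbf a}\lambda_{\mathbf a}\varphi(\mathbf u[\mathbf a])+\sum_{\mathbf b}\lambda'_{\mathbf b}\varphi(\mathbf b[\mathbf w])-\sum_{\mathbf a,\mathbf b}\lambda_{\mathbf a}\lambda'_{\mathbf b}\varphi(\mathbf b[\mathbf a]).$$

*Proof.* By Lemma 9, $\varphi(\mathbf u[\mathbf w])$ is a fixed linear combination of products $\xi(\mathbf u)\eta(\mathbf w)$ in which $\xi$ or $\eta$ is an entry of $\mu$. For one such product, the difference of the two sides is
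$$\Big(\xi(\mathbf u)-\sum_{\mathbf b}\lambda'_{\mathbf b}\xi(\mathbf b)\Big)\Big(\eta(\mathbf w)-\sum_{\mathbf a}\lambda_{\mathbf a}\eta(\mathbf a)\Big).$$
One of these two factors is zero. ∎

### Reduction to acyclic grammars

As observed in [12], a counterexample may need a derivation of exponential height. The language $\{a^ib^{2^n}\bar b^{\,i}\mid i\ge0\}$ has a context-free grammar with $O(n)$ short rules, and its first mismatch occurs at $i=2^n+1$. We show that one long path in the derivation is always enough.

Let $G$ be an ordered grammar of dimension at most $k$ with $N$ nonterminals, and put
$$D=(2k+1)N,\qquad H=D+1,\qquad E=D\,|G|^{2D+1}.$$
A *step* is a tree $r(t_1,\dots,\square,\dots,t_m)$ consisting of a rule $r$, one open argument $\square$, and derivation trees $t_j$ of height at most $H$. An *$\ell$-caterpillar* is a derivation tree $s_1[s_2[\cdots s_i[t]\cdots]]$, where $0\le i\le\ell$, the $s_j$ are steps, and $t$ has height at most $H$.

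**Lemma 11.** *If all $(D+E+1)$-caterpillars rooted at the axiom yield integral words, then all words of $L(G)$ are integral.*

The proof is in Appendix A.2. A determinant bounds how often the module generated by the caterpillars can grow. Once it stops growing, Nakayama's lemma shows that it accounts for all derivation trees.

Since $\log E$ is polynomial, these caterpillars can be generated by repeated doubling. This gives the next lemma (Appendix A.3).

**Lemma 12.** *Given an ordered grammar $G$ of dimension at most $k$ and rank at most $m$, one can compute in time $2^{O(k)}|G|^{O(1)}$ an acyclic ordered grammar $G'$ of dimension at most $2k$ and rank at most $\max(m,2)$ such that $L(G')\subseteq L(G)$, and all words of $L(G)$ are integral if all words of $L(G')$ are.*

### Test sets for acyclic grammars

The algorithms of the next two lemmas use only the $\Delta$-values of the components of the given tuples, written in binary. Polynomial factors refer to the length of this input. A *basis* of a set $T$ of $d$-tuples is a subset $T'\subseteq T$ with at most $d+1$ elements such that $\mu(T')$ and $\mu(T)$ have the same $R$-span.

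**Lemma 13.** *A basis of a given list of $d$-tuples, $d\le k$, can be computed in time $k^{O(k)}$ times a polynomial.*

*Proof.* Process the list while maintaining a sublist whose $\mu$-vectors $b_1,\dots,b_i$ are $K$-independent and have the same $R$-span as the vectors seen so far. Given the next vector $b_{i+1}$, expand all minors of the matrix with columns $b_1,\dots,b_{i+1}$. There are $2^{O(k)}$ minors, each a signed sum of at most $(k+1)!$ powers of $z$.

If the columns are independent, keep them all. Otherwise Cramer's rule gives a nontrivial relation $\sum_j\delta_jb_j=0$ whose coefficients are signed minors. Discard a vector $b_j$ for which $\operatorname{ord}\delta_j$ is least. It is an $R$-linear combination of the others. These are independent, because the relation is unique up to a scalar. ∎

Even with a basis for every argument of a rule, the number of combinations is exponential in the rank. The next lemma selects polynomially many of them.

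**Lemma 14.** *Let $\pi$ be an ordered pattern with $m$ arguments of dimension at most $k$. Let $T_1,\dots,T_m$ be nonempty lists of at most $k+1$ tuples each, of the corresponding dimensions. In time $(km)^{O(k)}$ times a polynomial, one can compute a set $C\subseteq T_1\times\dots\times T_m$ with $|C|\le(1+m(k+1)^2)^k$ such that $v(\pi(C))$ and $v(\pi(T_1\times\dots\times T_m))$ have the same $R$-span.*

The proof is in Appendix A.4. It shows that any $k+1$ arguments satisfy an explicit linear relation, however their components are interleaved.

**Lemma 15.** *Given an acyclic ordered grammar $G$ of dimension at most $k$ and rank at most $m$, one can compute in time $(km)^{O(k)}|G|^{O(1)}$ SLPs for a set $\mathcal T\subseteq L(G)$ such that all words of $L(G)$ are integral if all words of $\mathcal T$ are.*

*Proof.* Remove unproductive and unreachable nonterminals. If $L(G)$ is empty, take $\mathcal T=\emptyset$.

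Define sets $O_X$ of $(d(X)+1)$-tuples, the *environments* of $X$, starting from $O_S=\{(\varepsilon,\varepsilon)\}$. Consider a rule $r:X\to\pi[Y_1,\dots,Y_m]$ with $\pi=(\alpha_1,\dots,\alpha_d)$, an index $j$, an environment $\mathbf u\in O_X$, and tuples $\mathbf w^i\in L_{Y_i}$ for $i\ne j$. Substitute these tuples into $u_0\alpha_1u_1\cdots\alpha_du_d$ and cut the result at the variables of argument $j$. The tuples obtained in this way are the environments of $Y_j$. For fixed $r$ and $j$, this operation is an ordered pattern with the arguments $\mathbf u$ and $\mathbf w^i$, $i\neq j$. Moreover, $\mathbf u[\mathbf w]\in L(G)$ whenever $\mathbf u\in O_X$ and $\mathbf w\in L_X$.

The algorithm has three phases.

1. Compute bases $T_X$ of the sets $L_X$ bottom-up. For each rule of $X$, apply Lemma 14 to its pattern and the bases of its arguments. Apply Lemma 13 to the union of the resulting tuples. By multilinearity of $\mu$, the result is a basis of $L_X$.
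2. Compute bases $U_X$ of the sets $O_X$ top-down in the same way, using the patterns just described and the bases from phase 1.
3. For each rule $X\to\pi[Y_1,\dots,Y_m]$, apply Lemma 14 to the ordered pattern $\mathbf u[\pi(\mathbf w^1,\dots,\mathbf w^m)]$ and the lists $U_X,T_{Y_1},\dots,T_{Y_m}$. Put the resulting words into $\mathcal T$.

Only $O(k)$ tuples are retained per nonterminal, and each is defined by one pattern from tuples retained earlier. Thus all SLPs have polynomial size and all $\Delta$-values have polynomially many bits. The time bound follows.

Suppose that all words of $\mathcal T$ are integral. We show bottom-up that, for each $X$,
$$\varphi(\mathbf u[\mathbf w])\in R\qquad\text{for all }\mathbf u\in U_X,\ \mathbf w\in L_X.\tag{2}$$
Let $\mathbf w=\pi(\mathbf w^1,\dots,\mathbf w^m)$ for a rule $X\to\pi[Y_1,\dots,Y_m]$. For any $j$, we can write $\mathbf u[\mathbf w]=\mathbf u'[\mathbf w^j]$ with $\mathbf u'\in O_{Y_j}$. Express $\mu(\mathbf w^j)$ over $T_{Y_j}$ and $\mu(\mathbf u')$ over $U_{Y_j}$, with coefficients in $R$, and apply Lemma 10. Its last two sums lie in $R$ by (2) for $Y_j$. Hence
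$$\varphi(\mathbf u'[\mathbf w^j])\in\sum_{\mathbf a\in T_{Y_j}}\lambda_{\mathbf a}\varphi(\mathbf u'[\mathbf a])+R,\qquad\lambda_{\mathbf a}\in R.$$

Carry out this replacement for $j=1,\dots,m$ in turn. Up to an element of $R$, the value $\varphi(\mathbf u[\mathbf w])$ becomes an $R$-linear combination of values $\varphi(\mathbf u[\pi(\mathbf a^1,\dots,\mathbf a^m)])$ with $\mathbf a^j\in T_{Y_j}$. By phase 3, these lie in the $R$-span of $\varphi(\mathcal T)$, hence in $R$. This proves (2), and the case $X=S$ is the claim. ∎

**Theorem 16.** *For a grammar $G$ of dimension at most $k$ and rank at most $m$, well-formedness and balancedness of $L(G)$ are decidable in deterministic time $(km)^{O(k)}|G|^{O(1)}$.*

*Proof.* Apply Lemmas 2, 12 and 15 in this order. Within the stated time we obtain SLPs for a set $\mathcal T$ of prefixes of words of $L(G)$. Check each of them by Fact 1.

If one is not well-formed, neither is $L(G)$. Otherwise all of them are integral. Then all prefixes of words of $L(G)$ are integral, and $L(G)$ is well-formed by Lemma 7.

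Finally, for a fresh opening bracket $e$, the language $L(G)$ is balanced iff $eL(G)\bar e$ is well-formed. ∎

## 5 Lower bounds

A single pair of brackets suffices throughout this section.

**Theorem 17.**

1. *There is an $\epsilon>0$ such that, for every sufficiently large fixed $k$, balancedness of $k$-TWs of size $n$ cannot be decided in deterministic time $O(n^{\epsilon k})$.*
2. *Balancedness is EXPTIME-complete for $k$-TWs and for $k$-copying transducers when $k$ is given in unary. It is also EXPTIME-complete for multiple context-free grammars.*

*Both statements also hold for well-formedness.*

The proof (Appendix A.5) runs several tree automata on the input and outputs $a^e\bar a\,a\,\bar a^e$, where $e$ counts their failures. This word is unbalanced exactly when all of them accept.

The next theorem shows that linear size increase in Corollary 6 cannot be relaxed to quadratic size increase.

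**Theorem 18.** *Balancedness is undecidable for total transducers $M$ with monadic input trees, one pair of brackets and $|M(t)|=O(|t|^2)$.*

*Proof.* We reduce from the halting problem for two-counter machines. Each transition $\tau$ of the machine may test the counters for zero and adds $\delta_r(\tau)\in\{-1,0,1\}$ to counter $r\in\{1,2\}$.

The input letters are the transitions and two symbols $c_1,c_2$. Every input word factorizes uniquely as $w=\beta_0\tau_1\beta_1\cdots\tau_n\beta_n$ with $\beta_i\in\{c_1,c_2\}^*$. We read $|\beta_i|_{c_r}$ as the value of counter $r$ after $i$ transitions.

Put $\chi(w)=0$ if $\beta_0=\varepsilon$, the transitions form a path from the initial to the halting state, and all tests are respected. Put $\chi(w)=1$ otherwise. This is a regular condition. The word $w$ encodes a halting computation iff the nonnegative integer
$$\chi(w)+\sum_{i=1}^n\sum_{r=1}^2\big(|\beta_{i-1}|_{c_r}+\delta_r(\tau_i)-|\beta_i|_{c_r}\big)^2\tag{3}$$
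is zero.

For fixed $(i,r)$, give the sign $+1$ to the occurrences of $c_r$ in $\beta_{i-1}$, the sign $-1$ to those in $\beta_i$, and the sign $\delta_r(\tau_i)$ to the position of $\tau_i$. All other positions get the sign $0$. Let $P(w)$ be $\chi(w)$ plus the number of tuples $(i,r,p,p')$ such that the signs of the positions $p,p'$ have product $+1$. Let $Q(w)$ be the number of such tuples with product $-1$. Then (3) equals $P(w)-Q(w)$. A position has a nonzero sign for at most two pairs $(i,r)$, so $P(w),Q(w)\le2|w|^2+1$.

Both $P$ and $Q$ count the accepting runs of a nondeterministic finite automaton. The automaton guesses $r$, marks $\tau_i$, $p$ and $p'$, and checks the marked word deterministically. A disjoint deterministic automaton contributes $\chi$.

A transducer can output one bracket per accepting run. The rule for $q(\sigma(x_1))$ concatenates the calls $q'(x_1)$ over all transitions $(q,\sigma,q')$. At the leaf, a final state outputs the bracket and any other state outputs $\varepsilon$. Using one copy of each automaton for $a$ and one for $\bar a$, we obtain a total transducer with the output
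$$a^{P(w)}\,\bar a^{\,Q(w)+1}\,a^{Q(w)+1}\,\bar a^{\,P(w)}.$$
This word is balanced iff $P(w)>Q(w)$. So the transducer is balanced iff the machine does not halt. ∎

## 6 Conclusion

Balancedness is decidable for all MSO definable tree-to-word transductions. For $k$-copying transducers it takes polynomial time, and the optimal exponent is $\Theta(k)$. Among top-down transducers, it is decidable for linear and undecidable for quadratic size increase.

Two questions about succinct inputs remain open here. If the copying bound is exponential in the size of the transducer, Theorem 5 gives only doubly exponential time. We also do not know whether ordered grammars of unbounded dimension admit a polynomial-time algorithm, since the grammars used for Theorem 17 are not ordered.

## A Appendix

### A.1 Lemma 2 in the main text

We first make the grammar ordered. Introduce a nonterminal $(X,\sigma)$ for each repetition-free sequence $\sigma$ of component indices of $X$, including the empty sequence. From a rule $X\to\pi[Y_1,\dots,Y_m]$, obtain a rule for $(X,\sigma)$ by listing the components of $\pi$ selected by $\sigma$. Its arguments are the $(Y_j,\sigma_j)$, where $\sigma_j$ lists the remaining variables of argument $j$ in their order of occurrence. Rename the variables accordingly.

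The new rules are ordered. By induction, $(X,\sigma)$ generates the tuples of $L_X$ restricted and arranged according to $\sigma$. The size grows by a factor $k^{O(k)}$.

Now let the grammar be ordered. We introduce two kinds of nonterminals, where $\mathbf w$ ranges over $L_X$:

- $X^i$, for $0\le i\le d(X)$, generates the tuples $(w_1,\dots,w_i)$.
- $\tilde X^i$, for $1\le i\le d(X)$, generates the tuples $(w_1,\dots,w_{i-1},w')$ with $w'$ a prefix of $w_i$.

Take a rule $X\to(\alpha_1,\dots,\alpha_d)[Y_1,\dots,Y_m]$. For $X^i$, keep $\alpha_1,\dots,\alpha_i$. For $\tilde X^i$, keep $\alpha_1,\dots,\alpha_{i-1}$ and any prefix of $\alpha_i$. In both cases replace $Y_j$ by $Y_j^{l}$, where $l$ is the number of its variables that are kept. If the chosen prefix of $\alpha_i$ ends in $y_{j,l}$, also add the variant with $\tilde Y_j^l$ in place of $Y_j^l$.

A prefix of $w_i$ ends either between two symbols of $\alpha_i$ or inside the value of a variable. Hence these rules generate the stated sets. The new axiom is $\tilde S^1$, and the size grows polynomially. Neither construction increases dimension or rank. ∎

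### A.2 Lemma 11 in the main text

**Rows.** A *context* is a derivation tree rooted at $S$ with exactly one open leaf. The trivial context is $\square$. The *row* $\hat t$ of a derivation tree $t$ is the following function from contexts to $K$. If $t$ fits the open leaf of $c$, then $\hat t(c)$ is the $\varphi$-value of the word derived by $c[t]$. Otherwise $\hat t(c)=0$.

By Lemma 9, for trees rooted at $X$ the row depends linearly on the $v$-vector of the derived tuple. So these rows span a $K$-space $W_X$ of dimension at most $2k+1$. Rows for different nonterminals have disjoint supports. Thus all rows together span $W=\bigoplus_XW_X$, which has dimension $d\le D$. If $d=0$, every word has $\varphi$-value $0$, so assume $d>0$.

Each rule $r$ induces a multilinear map $\hat r$ on $W$. It sends $(\hat t_1,\dots,\hat t_m)$ to the row of $r(t_1,\dots,t_m)$ if the nonterminals fit, and to $0$ otherwise. This map is well defined: the value of the new row at a fitting context $c$ is $\hat t_j(c[r(t_1,\dots,\square,\dots,t_m)])$, so linear relations among the rows in any one argument are preserved.

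In particular, each step $s$ acts linearly on $W$. For a context $c=s_1[\cdots s_i[\square]\cdots]$, we have $f(c)=(s_1\cdots s_if)(\square)$.

Let $M_h$ be the $R$-span of the rows of the trees of height at most $h$, with $M_0=0$. Then $M_{h+1}$ is spanned by the values of the maps $\hat r$ on arguments from $M_h$.

**Small coordinates.** The chain $KM_0\subseteq KM_1\subseteq\cdots$ is constant as soon as two consecutive terms agree. Hence $KM_D=W$, and there are trees $t_1,\dots,t_d$ of height at most $D$ whose rows form a $K$-basis of $W$.

Let $V_\ell\subseteq W^*$ be spanned by the forms $f\mapsto(s_1\cdots s_if)(\square)$, where $i\le\ell$ and the $s_j$ are steps. Each such form is zero or an evaluation at a context. Since $V_{\ell+1}=V_0+\sum_sV_\ell\circ s$, this chain is constant from $V_D$ on.

Since $KM_H=W$, a tree $r(t'_1,\dots,\square,\dots,t'_m)$ with arbitrary side trees acts as a $K$-linear combination of steps. So $V_D$ contains the evaluation at every context, and therefore $V_D=W^*$. Choose contexts $c_1,\dots,c_d$, each composed of at most $D$ steps, such that
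$$f\mapsto(f(c_1),\dots,f(c_d))$$
is an isomorphism from $W$ to $K^d$. We identify $W$ with $K^d$ in this way.

The matrix $U=(\hat t_j(c_i))_{i,j}$ is nonsingular. The tree $c_i[t_j]$ has height at most $2D+1$, so its word has length at most $|G|^{2D+1}$. Since $\varphi(w)$ is a Laurent polynomial of degree at most $|w|$, we obtain $\operatorname{ord}\det U\le E$.

**An invariant module.** Let $\Lambda_\ell$ be the $R$-span of the rows of all $\ell$-caterpillars. It is finitely generated, $\Lambda_0=M_H$, and $\Lambda_{\ell+1}=\Lambda_0+\sum_ss\Lambda_\ell$.

Inserting an $(E+1)$-caterpillar into $c_i$ gives a $(D+E+1)$-caterpillar rooted at $S$. The hypothesis of the lemma therefore yields
$$\Lambda_0\subseteq\Lambda_1\subseteq\dots\subseteq\Lambda_{E+1}\subseteq R^d.$$
The module $\Lambda_0$ contains the columns of $U$, so $\dim_{\mathbb Q}R^d/\Lambda_0\le E$ by (R3). Hence two consecutive modules in the chain agree. Call this module $\Lambda$. It contains $M_H$ and is invariant under all steps.

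**From caterpillars to all trees.** By (R1), two consecutive terms of the chain
$$z\Lambda=M_0+z\Lambda\subseteq M_1+z\Lambda\subseteq\dots\subseteq M_{D+1}+z\Lambda\subseteq\Lambda$$
agree. Fix $h\le D$ such that $M_{h+1}\subseteq P$, where $P=M_h+z\Lambda$.

We claim that $\hat r(f_1,\dots,f_m)\in P$ whenever all $f_j$ lie in $M_H\cap P$. Write $f_j=g_j+zf'_j$ with $g_j\in M_h$ and $f_j'\in\Lambda$. By multilinearity,
$$\hat r(f_1,\dots,f_m)=\hat r(g_1,\dots,g_m)+z\sum_{j=1}^m\hat r(g_1,\dots,g_{j-1},f'_j,f_{j+1},\dots,f_m).$$
The first term lies in $M_{h+1}\subseteq P$. In the $j$-th summand, all arguments other than $f_j'$ lie in $M_H$. That summand is therefore an $R$-linear combination of steps applied to $f_j'$, and it lies in $\Lambda$. This proves the claim.

By induction on $i$, the claim gives $M_i\subseteq P$ for all $i\le H+1$. Every step maps $M_h$ into $M_{H+1}\subseteq P$ and maps $z\Lambda$ into itself. So $P$ contains $\Lambda_0$ and is invariant under steps. It follows that $\Lambda=P=M_h+z\Lambda$, and (R2) gives $\Lambda=M_h$.

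Now $M_{h+1}\subseteq M_H\subseteq\Lambda=M_h$, so $M_h$ contains every row. By hypothesis, $f(\square)\in R$ for the generators $f$ of $M_h$. The same then holds for every row, which means that every word of $L(G)$ is integral. ∎

### A.3 Lemma 12 in the main text

A composition of steps with root $X$ and open leaf $Y$ evaluates to an ordered pattern $(\alpha_1,\dots,\alpha_{d(X)})$ with one argument. In the word $\alpha_1\#\cdots\alpha_{d(X)}\#$, replace each variable by the symbol $y$. The result has the form
$$u_1\sigma_1\cdots u_e\sigma_e,\qquad u_i\in\mathsf B^*,\quad\sigma_i\in\{\#,y\},\quad e=d(X)+d(Y)\le2k.$$
Call $\sigma=\sigma_1\cdots\sigma_e$ the *shape* and $(u_1,\dots,u_e)$ the *content* of the composition. There are at most $4^k$ shapes for each pair $X,Y$. We use four observations.

1. The empty composition has shape $(y\#)^{d(X)}$, and its content consists of empty words.
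2. The shape of a step depends only on its rule and its open argument. Its content is obtained from the tuples of its side trees by an ordered pattern.
3. Composing two compositions replaces the $l$-th symbol $y$ of the outer one by the $l$-th component of the inner one. This uses every word of both contents once and preserves the order within each content. So the two shapes determine the new shape, as well as an ordered pattern that produces the new content from the two old ones.
4. Inserting a tuple into the open leaf is likewise an ordered pattern with two arguments, determined by the shape.

The grammar $G'$ has nonterminals $X_h$ for $0\le h\le H$. Each rule $X\to\pi[Y_1,\dots,Y_m]$ of $G$ gives the rules $X_h\to\pi[(Y_1)_{h-1},\dots,(Y_m)_{h-1}]$ for $h\geq 1$. Thus $X_h$ generates the tuples of the trees of height at most $h$.

Put $I=\lceil\log_2(D+E+1)\rceil$. For $0\le i\le I$, a nonterminal $\langle X,Y,\sigma,i\rangle$ generates the contents of the compositions of at most $2^i$ steps with root $X$, open leaf $Y$ and shape $\sigma$. For $i=0$, its rules come from observations 1 and 2, with side trees generated by the nonterminals of index $H$. The rules for $i+1$ combine two nonterminals of level $i$ by observation 3. Finally, the new axiom inserts $Y_H$ into $\langle S,Y,\sigma,I\rangle$ by observation 4.

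This grammar is acyclic and ordered, and it has the stated dimension, rank and size. It generates exactly the words of the $2^I$-caterpillars rooted at $S$. Lemma 11 completes the proof. ∎

### A.4 Lemma 14 in the main text

We use the notation of Lemma 9. A *gap* of argument $j$ is a maximal interval of $\{0,\dots,n\}$ containing no position of a variable of $j$. For all $i$ in a gap, $l_j(i)$ has the same value $l$, and the $j$-th factor of both $F_i$ and $F_i'$ is $\mu_l(\mathbf w^j)$.

**Covering by gaps.** We claim that, for any set $J$ of $k+1$ arguments, one can choose one gap of each so that these gaps cover $\{0,\dots,n\}$.

Start at position $0$. In each round, pick the unused argument of $J$ whose next variable lies furthest to the right, counting a missing next variable as position $n+1$. Choose its gap containing the current position, and move to that next variable. All earlier positions are now covered, and the new position does not carry a variable of an unused argument.

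Unless we have reached $n+1$, we have passed at least one more variable of every unused argument. After $k$ rounds, the last argument thus has no variables left, and its gap covers the rest. If we finish earlier, we choose arbitrary gaps for the unused arguments. This proves the claim.

**The set $C$.** For each such $J$ and each $j\in J$, let $l(J,j)$ be the value of $l_j$ on the chosen gap. Let $\mathbf b_{J,j}$ be the first tuple in the list $T_j$ that minimizes $\operatorname{ord}\mu_{l(J,j)}$. Define
$$C=\{(\mathbf w^1,\dots,\mathbf w^m)\in T_1\times\dots\times T_m\mid \text{every $J$ of size $k+1$ contains a $j$ with }\mathbf w^j=\mathbf b_{J,j}\}.$$

**Spanning.** Let $\Lambda$ be the $R$-span of $v(\pi(T_1\times\dots\times T_m))$, and let $\Lambda'$ be that of $v(\pi(C))$. We show that $v(\pi(e))\in\Lambda'+z\Lambda$ for each $e=(\mathbf w^1,\dots,\mathbf w^m)$, by induction on the sum of the positions of the $\mathbf w^j$ in their lists.

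This is clear for $e\in C$. Otherwise there is a set $J$ with $\mathbf w^j\ne\mathbf b_{J,j}$ for all $j\in J$. Put
$$\lambda_j=\mu_{l(J,j)}(\mathbf w^j)\big/\mu_{l(J,j)}(\mathbf b_{J,j}).$$
Either $\lambda_j$ is a positive power of $z$, or $\lambda_j=1$ and $\mathbf b_{J,j}$ precedes $\mathbf w^j$ in $T_j$. For $I\subseteq J$, obtain $e_I$ from $e$ by replacing $\mathbf w^j$ with $\mathbf b_{J,j}$ for all $j\in I$. Then
$$\sum_{I\subseteq J}\Big(\prod_{j\in I}(-\lambda_j)\Big)\,v(\pi(e_I))=0.\tag{4}$$

To see this, it suffices by Lemma 9 to check (4) with one of the products $F_i,F_i'$ in place of $v(\pi(\cdot))$. Write that product as $\prod_j\xi_j(\mathbf w^j)$. The sum factorizes as
$$\prod_{j\in J}\big(\xi_j(\mathbf w^j)-\lambda_j\xi_j(\mathbf b_{J,j})\big)\prod_{j\notin J}\xi_j(\mathbf w^j).$$
Position $i$ lies in the chosen gap of some $j\in J$. For this $j$ we have $\xi_j=\mu_{l(J,j)}$, so its factor vanishes.

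In (4), the term for $I=\emptyset$ is $v(\pi(e))$. Every other term has a coefficient in $zR$ or is covered by the induction hypothesis. Thus $\Lambda=\Lambda'+z\Lambda$, and (R2) gives $\Lambda=\Lambda'$.

**Counting.** Say that $\mathcal F\subseteq T_1\times\dots\times T_i$ *contains an $s$-cube* if its projection onto some $s$ coordinates includes a product of $s$ two-element sets. Put $q=k+1$. Following Natarajan [15], we show by induction on $i$ that a set without an $s$-cube, $s\ge1$, has at most $(1+iq^2)^{s-1}$ elements. The case $i=0$ is clear.

For $i>0$, let $\mathcal F'$ be the projection onto the first $i-1$ coordinates. For distinct $\mathbf a,\mathbf b\in T_i$, let $\mathcal F_{\mathbf a\mathbf b}$ consist of the elements of $\mathcal F'$ that extend to $\mathcal F$ by both $\mathbf a$ and $\mathbf b$. Then
$$|\mathcal F|\le|\mathcal F'|+\sum_{\{\mathbf a,\mathbf b\}}|\mathcal F_{\mathbf a\mathbf b}|.$$
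The set $\mathcal F'$ has no $s$-cube. If $s=1$, all $\mathcal F_{\mathbf a\mathbf b}$ are empty and the bound follows. If $s\ge2$, they have no $(s-1)$-cube. Writing $x=1+(i-1)q^2$, we get
$$|\mathcal F|\le x^{s-1}+q^2x^{s-2}\le(1+iq^2)^{s-1}.$$

Let $C_i\subseteq T_1\times\dots\times T_i$ be defined like $C$, using only the sets $J\subseteq\{1,\dots,i\}$. It has no $(k+1)$-cube, since a cube on $J$ has an element that differs from $\mathbf b_{J,j}$ in every coordinate $j\in J$. Hence $|C_i|\le(1+mq^2)^k$.

We obtain $C_{i+1}$ by checking at most $m^{k+1}$ conditions on each element of $C_i\times T_{i+1}$. This computes $C=C_m$ within the stated time. ∎

### A.5 Theorem 17 in the main text

Membership in EXPTIME follows from Theorems 5 and 16. For hardness we use intersections of tree automata, as in [17, 20]. We include the construction in order to fix the parameters.

**From machines to automata.** Fix a deterministic one-tape Turing machine. Let $b\ge2$ exceed the length of its input, and suppose that the machine halts in fewer than $b^r-1$ steps. View its configurations as cyclic words of length $b^r$. The symbol in cell $p$ at time $\tau>0$ is a fixed function of the symbols in cells $p-1,p,p+1$ at time $\tau-1$. We may assume that halting configurations repeat, and that the machine accepts iff cell $0$ finally holds a special symbol $\mathsf{acc}$.

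We construct $2r+1$ deterministic top-down tree automata. At each node their states together represent a claim $(\tau,p,\gamma)$, meaning that cell $p$ holds $\gamma$ at time $\tau$. One automaton stores $\gamma$, and each of the others stores one base-$b$ digit of $\tau$ or of $p$. The initial claim is $(b^r-1,0,\mathsf{acc})$.

- An inner node has three children, for the cells $p-1,p,p+1$ at time $\tau-1$. Its label gives the three symbols claimed there, which must produce $\gamma$. The label also gives the number of trailing zeros of $\tau$, which must be less than $r$, the number of trailing zeros of $p$, and the number of trailing digits $b-1$ of $p$. From these numbers each digit automaton can check and update its own digit.
- The label of a leaf gives the lowest digit of $p$ and the position of its highest nonzero digit, if there is one. The digit automata check this information and that $\tau=0$. The label determines the initial symbol of cell $p$, which must equal $\gamma$.

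By induction on $\tau$, all automata accept a common tree from $(\tau,p,\gamma)$ iff the claim is true. So their intersection is nonempty iff the machine accepts. The construction takes time $(br)^{O(1)}$, with an exponent independent of the machine.

**From automata to transducers.** Take $\ell$ deterministic top-down automata with disjoint state sets $Q_1,\dots,Q_\ell$ and initial states $s_1,\dots,s_\ell$. For each state $p$, introduce transducer states $p^+$ and $p^-$. A transition $(p,f,p_1,\dots,p_m)$ gives the rules
$$p^\pm(f(x_1,\dots,x_m))\to p_1^\pm(x_1)\cdots p_m^\pm(x_m).$$
If $p$ has no transition for $f$, then $p^+$ outputs $a$ and $p^-$ outputs $\bar a$. The axiom
$$s_1^+(x_1)\cdots s_\ell^+(x_1)\;\bar a\,a\;s_1^-(x_1)\cdots s_\ell^-(x_1)$$
defines a total $2\ell$-TW. Its output is $a^e\bar a\,a\,\bar a^e$, where $e=0$ iff all automata accept. So the transducer is balanced iff it is well-formed iff the intersection is empty. Taking $r$ polynomial in the input length proves EXPTIME-hardness.

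**The exponent.** By the time hierarchy theorem and the quadratic simulation by one-tape machines [8], for each $j$ there is a language that cannot be decided in time $O(N^j)$ but has a one-tape machine running in time $O(N^{2j+2})$. Take $r=2j+3$ and $b=N+O(1)$. The two constructions reduce its complement to balancedness of $(8j+14)$-TWs in time $O(N^{c})$, where $c$ is an absolute constant.

For $j\ge c$ and $k\ge8j+14$, balancedness of $k$-TWs therefore cannot be decided in time $O(n^{j/c})$. Choosing $j=\lfloor(k-14)/8\rfloor$ proves statement 1.

**From automata to grammars.** Let $X$ have a component $w_p$ for every state $p$ of the $\ell$ automata. For each symbol $f$ of rank $m$ and each $0\le i\le\ell$, let $X_{f,i}$ have components $w_p$ for $p\in Q_1\cup\dots\cup Q_i$, and components $w_{j,p}$ for $1\le j\le m$ and $p\in Q_{i+1}\cup\dots\cup Q_\ell$. The rules are as follows.

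- The rule for $X_{f,0}$ has $m$ arguments $X$ and lists their components.
- Each transition $(p,f,p_1,\dots,p_m)$ of automaton $i$ gives a rule for $X_{f,i}$ with the argument $X_{f,i-1}$. It sets $w_p=w_{1,p_1}\cdots w_{m,p_m}$, sets $w_{p'}=a$ for all other $p'\in Q_i$, and passes on the components belonging to the other automata.
- The nonterminal $X$ derives each $X_{f,\ell}$ unchanged.

Choose one state of each automaton. By induction on derivations in one direction and on trees in the other, $X$ generates a tuple in which these $\ell$ components are empty iff some tree is accepted from all the chosen states.

Finally, give every component a twin, built in the same way with $\bar a$ in place of $a$. Let the axiom concatenate the components of the initial states, the word $\bar aa$, and the twins of these components. This grammar has polynomial size. It generates only words $a^e\bar a\,a\,\bar a^e$, and $e=0$ occurs iff the intersection is nonempty. ∎
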